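\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Alt}{\mathbb{A}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

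\title{Primitive groups and primitive quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite primitive quandles. This solves a problem of
L.~Vendramin and extends his theorem on doubly transitive quandles. We also
classify the finite quandles whose full automorphism group is primitive. This
extends M.~Bonatto's classification of doubly homogeneous quandles.
\end{abstract}

\maketitle

\section*{Introduction}

A quandle $X$ carries two natural permutation groups, the inner group
$\Inn(X)$ and the automorphism group $\Aut(X)$. Vendramin \cite{V}, together
with a result of Wada \cite{W}, showed that if $X$ is finite and $\Inn(X)$ is
doubly transitive, then $X$ is an Alexander quandle of type $(q,\alpha)$ with
$\alpha$ a generator of $\F_q^\times$. Bonatto \cite{B1} settled the case where
$\Aut(X)$ is doubly transitive. The paper \cite{V} asks for a classification of
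the finite \emph{primitive} quandles, those for which $\Inn(X)$ is primitive.

Primitive quandles are simple, so the commutator subgroup of $\Inn(X)$ is a
power $T^r$ of a simple group \cite{J}. Bonatto \cite{B2} solved the problem
for nonabelian $T$ and $r>1$. Cvr\v cek and Stanovsk\'y \cite{CS} treated
abelian and alternating $T$. Kaur and Singh \cite{KS} treated the inner groups
$\PSL_2(q)$ and $\PGL_2(q)$; see also the references in \cite{KS} for a computer
enumeration up to size $4096$. On the side of group theory, Burgoyne, Griess
and Lyons \cite{BGL} studied when an outer automorphism of prime order of a
group of Lie type has a maximal centralizer.

Here we solve the problem in general. We need some notation. For a finite
nonabelian simple group $T$ and $1\ne g\in\Aut(T)$, let $Q(T,g)$ be the set of
$T$-conjugates of $g$, with $a\triangleright b=aba^{-1}$. Define $Q(T^r,g)$ in
the same way.

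A group isomorphic to an alternating group is regarded as alternating, and the
Tits group as sporadic. We regard $\PSL_3(2)$, $\PSU_4(2)$, $G_2(2)'$ and
${}^2G_2(3)'$ as $\PSL_2(7)$, $\PSp_4(3)$, $\PSU_3(3)$ and $\PSL_2(8)$. A group
of Lie type is written $T=O^{p'}(\bT_\sigma)$, where $\bT$ is a simple adjoint
algebraic group in characteristic $p$ and $\sigma$ is a Steinberg endomorphism.
An automorphism of $T$ is \emph{algebraic} if it is induced by an automorphism
of the algebraic group $\bT$. A \emph{graph automorphism} is an algebraic
automorphism of prime order outside $\bT_\sigma$. The nonalgebraic automorphisms
of prime order are the \emph{field and graph-field automorphisms}. The sign
$\e=\pm$ distinguishes untwisted from twisted groups, so $\PSL^-=\PSU$ and
$E_6^-={}^2E_6$. Two kinds of elements of $\bT_\sigma$ play a special role.

\begin{itemize}
\item Let $T$ be $\PSL_n^\e(q)$, $\POm_{2m}^\e(q)$ with $m\geq5$ odd, or
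$E_6^\e(q)$. Let $\bL$ be a $\sigma$-stable Levi subgroup of type
$\GL_a\times\GL_{n-a}$ with $1\le a<n/2$, of type $\GL_m$, or of type $D_5T_1$,
respectively. The group $Z(\bL)_\sigma$ is cyclic of order $q-\e$. We call its
nontrivial elements \emph{rotations}.
\item Let $r$ be an odd prime dividing $q-\e$. An \emph{extension element} of
$\PSL_n^\e(q)$, where $r\mid n$, is the image of a matrix in $\GL_n^\e(q)$ whose
$r$-th power is central but is not the $r$-th power of a central element. Its
centralizer has type $\GL^\e_{n/r}(q^r)$. An \emph{extension element} of
$E_6^\e(q)$, where $r=3$, is an element of order $3$ with centralizer of type
$A_2^\e(q^3).3$ or $({}^3D_4(q)\times(q^2+\e q+1)).3$.
\end{itemize}

If $U$ is a nondegenerate subspace of an orthogonal space, $\rho_U$ denotes the
map which is $-1$ on $U$ and $1$ on $U^\perp$.

\begin{thm}\label{thm:main}
A finite quandle is primitive if and only if it is isomorphic to one of the
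following.
\begin{enumerate}
\item[(A)] The Alexander quandle of type $(q,\alpha)$, where
$\F_q=\F_p(\alpha)$ and $\alpha\ne0,1$.
\item[(B)] $Q(T^r,g)$, where $T$ is a nonabelian simple group, $r$ is prime and
$g$ is the cyclic shift of the coordinates.
\item[(C)] $Q(T,g)$, where $T$ is a nonabelian simple group and $g$ is as in
\textup{(1)--(9)}.
\end{enumerate}
\begin{enumerate}
\item $T=\Alt_n$ and $g$ is a transposition, or a fixed-point-free involution
with $n\geq10$, or an involution of $\PGL_2(9)\setminus\Alt_6$ with $n=6$.
\item $T$ is sporadic and $g$ lies in a class of Table~\ref{tab:sporadic}.
\end{enumerate}
In the remaining cases $T$ is of Lie type.
\begin{enumerate}
\setcounter{enumi}{2}
\item $g$ is a long root element and either $q=2$ and $T\ne\PSL_n(2)$, or
$T=\PSp_{2m}(3)$; or $g$ is a short root element of $\Sp_{2m}(2)$ or $F_4(2)$.
\item $g$ is a field or graph-field automorphism of prime order $r$, except
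when $T=\PSL_2(2^r)$, or $T=\Sz(2^r)$ with $r\geq5$.
\item $p$ is odd and $g$ is an algebraic involution not conjugate in $\Aut(T)$
to any of the following:
\begin{enumerate}
\item a rotation with $\e=+$;
\item an inner involution of $\PSL_2(7)$, or a graph involution of $\PSU_3(3)$
or $\PSU_3(5)$;
\item $\rho_U$, where $T\simeq\POm_n^\eta(3)$ with $n\geq5$ and $U$ is a
hyperbolic plane; or $T\simeq\Omega_5(3)$ and $U$ is an anisotropic plane; or
$T\simeq\POm_6^-(3)$ and $\dim U=3$.
\end{enumerate}
\item $p=2$ and $g$ is a graph involution whose centralizer is $\Sp_n(q)$ in
$\PSL_n^\e(q)$, $\Sp_{2m-2}(q)$ in $\Omega_{2m}^\e(q)$, $F_4(q)$ in
$E_6^\e(q)$, or $\SL_2(4)$ in $\PSL_3(4)$.
\item $T=\POm_8^+(q)$ or ${}^3D_4(q)$, and $g$ is a graph automorphism of order
$3$ with centralizer $G_2(q)$ or $\PGL_3^\pm(q)$, except for $\PGL_3^-(2)$ in
$\Omega_8^+(2)$.
\item $g$ is a rotation and $\e=-$.
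\item $g$ is an extension element.
\end{enumerate}
Two quandles $Q(T,g)$ and $Q(T',g')$ are isomorphic if and only if some
isomorphism $T\to T'$ carries $g$ to $g'$.
\end{thm}

\begin{table}[ht]
\caption{The sporadic classes, named as in \cite{Atlas}. A star marks an outer
class.}\label{tab:sporadic}
\begin{tabular}{ll|ll|ll}
$M_{11}$&2A&$McL$&2A, 2B*&$Fi_{22}$&2A, 2B, 2D*\\
$M_{12}$&2A, 2B&$Suz$&2A, 2C*, 2D*&$Fi_{23}$&2A, 2B, 2C\\
$M_{22}$&2B*&$Co_1$&2A&$Fi_{24}'$&2A, 2B, 2C*, 2D*\\
$J_1$&2A&$Co_2$&2A, 2B&$B$&2A, 2B, 2C\\
$J_2$&2A, 2C*&$Co_3$&2A, 2B&$M$&2A, 2B\\
$J_3$&2A, 2B*&$He$&2B, 2C*&$O'N$&2A, 2B*\\
$J_4$&2A&$HN$&2A, 2B&$Ly$&2A\\
$HS$&2A, 2B, 2C*&$Th$&2A&$Ru$&2A\\
${}^2F_4(2)'$&2A&&&&
\end{tabular}
\end{table}

The theorem strongly restricts the maps
$\varphi_x\colon y\mapsto x\triangleright y$.

\begin{cor}\label{cor:order}
Let $X$ be a finite primitive quandle which is not an Alexander quandle. Then
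the maps $\varphi_x$ have prime order, unless $X$ is as in case \textup{(8)},
where their order can be any divisor $d>1$ of $q+1$.
\end{cor}

Our arguments need only the primitivity of $\Aut(X)$. We call such quandles
\emph{weakly primitive}. Every primitive group with a nontrivial element $g$ in
the center of the stabilizer of a point $x$ preserves such a quandle, namely
the one with $\varphi_{f(x)}=fgf^{-1}$. So the next theorem also describes all
such elements $g$.

\begin{thm}\label{thm:weak}
A nontrivial finite quandle is weakly primitive if and only if it is isomorphic
to a direct power $Y^k$, $k\geq1$, where $Y$ is primitive or $Y=Q(T,g)$ for one
of the following pairs.
\begin{enumerate}
\item[(i)] $T\simeq\PSL_n(2)$ with $n\geq3$, and $g$ is a transvection.
\item[(ii)] $T=\Alt_6$ and $g\in T$ is an involution; or $T=F_4(2)$ and $g$ is
the central involution of a Sylow $2$-subgroup which is not a root element.
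\item[(iii)] $g$ is a rotation with $\e=+$ whose order divides $p^i+1$ for some
$i\geq0$.
\item[(iv)] $T\simeq\POm_n^\pm(3)$ with $n\geq6$ even, and $g=\rho_U$ for a
hyperbolic plane $U$.
\end{enumerate}
\end{thm}

Section~\ref{sec:prelim} translates primitivity into group theory and states
the results that we quote. In Section~\ref{sec:main} we prove
Theorem~\ref{thm:main} and Corollary~\ref{cor:order}. The main work is to show
that the list is complete for groups of Lie type. This is done inside the
algebraic group, and it does not require a list of all maximal subgroups of
$T$. That the surviving centralizers are maximal is read from published tables,
as are the sporadic cases. Theorem~\ref{thm:weak} is proved in
Section~\ref{sec:weak}. Both theorems use the classification of finite simple
groups.

\section{Preliminaries}\label{sec:prelim}

A \emph{quandle} is a set $X$ with an operation $\triangleright$ such that each
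$\varphi_x$ is an automorphism of $(X,\triangleright)$ fixing $x$. These maps
generate $\Inn(X)$, and $X$ is \emph{trivial} if $\Inn(X)=1$. Primitive groups
are transitive of degree at least two, so a primitive quandle is nontrivial and
weakly primitive.

Let $N$ be a finite group, $g\in\Aut(N)$ and $H=C_N(g)$. We write $Q(N,g)$ for
the quandle $N/H$ with $aH\triangleright bH=a\,g(a^{-1}b)H$. If $Z(N)=1$, then
$aH\mapsto aga^{-1}$ identifies it with the set of $N$-conjugates of $g$, as in
the introduction. If $N=\F_q$ and $g$ is multiplication by $\alpha$, it is the
\emph{Alexander quandle of type $(q,\alpha)$}. The following lemma is standard;
compare \cite{J,B2}.

\begin{lem}\label{lem:dictionary}
Let $N$ be a direct product of nonabelian simple groups, let $g\in\Aut(N)$
satisfy $[N,g]=N$, and put $C=C_{\Aut(N)}(g)$ and $X=Q(N,g)$.
\begin{enumerate}
\item[(a)] $\Inn(X)=N\langle g\rangle$ and $\Aut(X)=NC$. The quandle $X$
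determines the pair $(N,g)$ up to isomorphism.
\item[(b)] $X$ is primitive (weakly primitive) if and only if $C_N(g)$ is
maximal among the proper $g$-invariant ($C$-invariant) subgroups of $N$.
\end{enumerate}
\end{lem}

\begin{proof}
The $N$-conjugates of $g$ generate $N\langle g\rangle$, which has trivial
centralizer in $\Aut(N)$. So $NC$ acts faithfully on $X$, and
$\Inn(X)=N\langle g\rangle$ has commutator subgroup $N$. An isomorphism from
$X$ to another such quandle $Q(N',g')$ can be adjusted by an element of $N$ to
send $g$ to $g'$. It then induces, and is determined by, an isomorphism
$N\to N'$ carrying $g$ to $g'$. This gives (a). For $B=\langle g\rangle$ or
$B=C$, the subgroups of $NB$ containing the point stabilizer $C_N(g)B$ are the
groups $KB$ with $C_N(g)\le K\le N$ and $K$ invariant under $B$. This gives (b).
\end{proof}

For a nonabelian simple group $T$ and $1\ne g\in\Aut(T)$ we always write
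\[
H=C_T(g),\qquad C=C_{\Aut(T)}(g),
\]
and we call $g$ (weakly) primitive if $Q(T,g)$ is. The last assertion of the
next lemma extends \cite[Lemma~4.1]{CS}.

\begin{lem}\label{lem:normalizer}
Let $g\in\Aut(T)$ be weakly primitive. If $1\ne K\le\Aut(T)$ is normalized by
$C$ and does not contain $T$, then $N_T(K)=H$. In particular,
$N_T(\langle y\rangle)=C_T(y)=H$ for all $1\ne y\in\langle g\rangle$.
\end{lem}

\begin{proof}
The group $N_T(K)$ is $C$-invariant and contains $H$. If it were $T$, then
$[T,K]\le T\cap K=1$, and so $K=1$. Now use Lemma~\ref{lem:dictionary}(b).
\end{proof}

Let $T$ be of Lie type. A Steinberg endomorphism has \emph{level} $q_0$ if, for
some $k$, its $k$-th power is a Frobenius map for the field of order $q_0^k$.
Automorphisms of $\bT$ have level $1$, and $q$ denotes the level of $\sigma$. We
use the following standard facts, see \cite{Carter} and
\cite[Chapters 1--4]{GLS}.

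\begin{enumerate}
\item[(F1)] Each automorphism of $T$ is induced by a unique bijective
endomorphism of $\bT$ which commutes with $\sigma$ and has level in $[1,q)$. We
denote both by the same letter. Thus $\Aut(T)$ permutes the closed
$\sigma$-stable subgroups of $\bT$.
\item[(F2)] Let $\tau$ have level $q_0>1$. If $\bK$ is a $\tau$-stable connected
reductive subgroup with $\nu$ positive roots, then $|\bK_\tau|_p=q_0^\nu$. If
$\bS$ is a $\tau$-stable maximal torus of dimension $l$, then
$(q_0-1)^l\le|\bS_\tau|\le(q_0+1)^l$. For $\tau=\sigma$ one has
$\bT_\sigma=T\bS_\sigma$.
\item[(F3)] (Borel--Tits.) If $1\ne K=O_p(N_T(K))$, then $N_T(K)$ is a parabolic
subgroup, and $C_{\Aut(T)}(K)=Z(K)$.
\item[(F4)] Let $x$ be a graph automorphism with $O_p(C_T(x))=1$. If $x$ has
order $2$, the type of $C_\bT(x)^\circ$ is as follows. In $A_{n-1}$ it is
$\SO_n$ or $\Sp_n$ for $p$ odd, and $\Sp_{2\lfloor n/2\rfloor}$ for $p=2$. In
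$D_m$ it is $\SO_a\times\SO_{2m-a}$ with $a$ odd, where $a=1$ if $p=2$. In $E_6$
it is $F_4$, or $C_4$ with $p$ odd. If $x$ has order $3$, the type is $G_2$, or
$A_2$ with $p\ne3$. For $p=2$ see also \cite{AS}.
\end{enumerate}

The Levi subgroups $\bL$ which define rotations are self-normalizing in $\bT$,
and $\bL$ is the centralizer of each nontrivial element of $Z(\bL)$.

Suppose that $T$ is classical and that $g$ is an algebraic involution with $p$
odd, other than a rotation with $\e=+$. Then $H$ is the stabilizer of a pair of
eigenspaces, of a quadratic field extension or of a form, and it has one of the
types in Table~\ref{tab:classical}, see \cite[Table~4.5.1]{GLS}. The table also
contains the centralizers in the classical cases of (6), (8) and (9), apart from
$\SL_2(4)<\PSL_3(4)$.

\begin{table}[ht]
\caption{Types of centralizers, in the notation of \cite{KL}. Orthogonal
factors have any admissible sign.}\label{tab:classical}
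\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llp{7.8cm}}
\hline
$\PSL_n^\e(q)$&any $q$&$\GU_a(q)\perp\GU_{n-a}(q)$ ($\e=-$, $a<n/2$),\ \
$\Sp_n(q)$ ($n\geq4$),\ \ $\GL_{n/r}^\e(q^r)$ ($r$ an odd prime,
$r\mid q-\e$)\\
&$q$ odd&$\GL^\e_{n/2}(q)\wr\Sym_2$,\ \ $\GL_{n/2}(q^2)$,\ \
$\Or_n(q)$ ($n\geq3$)\\
\hline
$\PSp_n(q)$&$q$ odd&$\Sp_a(q)\perp\Sp_{n-a}(q)$,\ \ $\Sp_{n/2}(q)\wr\Sym_2$,\ \
$\Sp_{n/2}(q^2)$,\ \ $\GL^\pm_{n/2}(q)$\\
\hline
$\POm_n^\eta(q)$&any $q$&$\GU_{n/2}(q)$\\
($n\geq7$)&$q$ even&$\Sp_{n-2}(q)$\\
&$q$ odd&$\Or_a(q)\perp\Or_{n-a}(q)$,\ \ $\Or_{n/2}(q)\wr\Sym_2$,\ \
$\Or_{n/2}(q)^2$,\ \ $\Or_{n/2}(q^2)$,\ \ $\GL_{n/2}(q)$ ($4\mid n$)\\
\hline
\end{tabular}
\end{table}

The next theorem collects the known maximality results that we need.

\begin{thm}\label{thm:known}
Let $T$ be of Lie type.
\begin{enumerate}
\item[(a)] The centralizer in $T$ of a field or graph-field automorphism of
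prime order $r$ is maximal in $T$, provided that $T$ is neither $\PSL_2(2^r)$
nor $\Sz(2^r)$ with $r\geq5$ \textup{\cite{BGL,KL,BHR}}.
\item[(b)] The subgroups in Table~\ref{tab:classical} are maximal in $T$, except
for the centralizers of the involutions in \textup{(5b)} and \textup{(5c)} and
the five subgroups
\begin{gather*}
\Sym_3<\PSL_2(7),\quad 5{:}2<\PSL_2(11),\quad 7{:}3<\PSL_3(4),\\
7{:}3<\PSU_3(5),\quad \PSL_2(8){:}3<\PSU_6(2).
\end{gather*}
The normalizers of these five in $\bT_\sigma$ are maximal in $\bT_\sigma$
\textup{\cite[\S3.5]{KL}, \cite[Chapter~8]{BHR}, \cite{Atlas}}.
\item[(c)] Suppose that $g$ is as in \textup{(7)}, or that $T$ is exceptional
and $g$ is as in \textup{(5), (6), (8)} or \textup{(9)}. Then $H\langle g\rangle$
is maximal in $T\langle g\rangle$.
\item[(d)] Let $\bL$ be a Levi subgroup defining rotations with $\e=+$, and let
$T\le G\le\Aut(T)$. If $N_G(\bL)$ interchanges the two parabolic subgroups with
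Levi factor $\bL$, then it is maximal in $G$ \textup{\cite{KL,BHR,LSS}}.
\end{enumerate}
\end{thm}

The sources for (c) are as follows. Case (7) and the involutions of
${}^3D_4(q)$, $G_2(q)$ and ${}^2G_2$ are in \cite{K1,K2,K3}. In the other cases
$H$ is the normalizer in $T$ of $C_\bT(g)^\circ$, and this group has type $B_4$
or $A_1C_3$ in $F_4$; type $A_1A_5$, $D_5T_1$ (with $\e=-$), $A_2^3$, $D_4T_2$,
$F_4$ or $C_4$ in $E_6$; type $A_1D_6$, $A_7$ or $E_6T_1$ in $E_7$; or type
$D_8$ or $A_1E_7$ in $E_8$. Those of maximal rank are in
\cite[Table~5.1]{LSS}, and $F_4$ and $C_4$ are in \cite{Craven}. The subgroup
${}^3D_4(2){:}3$ is not maximal in ${}^2E_6(2)$, but here
$T\langle g\rangle=T.3$, and its normalizer is maximal in that group \cite{W2}.

\section{Proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:order}}\label{sec:main}

We begin with a reduction to simple groups. For primitive quandles it is
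contained in \cite{B2,CS}.

\begin{pro}\label{pro:reduction}
A nontrivial finite quandle is weakly primitive if and only if it is isomorphic
to $Y^k$, where $Y$ is as in \textup{(A)} or \textup{(B)}, or $Y=Q(T,g)$ with
$T$ nonabelian simple and $g$ weakly primitive. The quandles in \textup{(A)} and
\textup{(B)} are primitive, and $Y^k$ is not primitive for $k>1$.
\end{pro}

\begin{proof}
Let $X$ be nontrivial with $P=\Aut(X)$ primitive. The map $x\mapsto\varphi_x$ is
$P$-equivariant and not constant, so it is injective. Fix $x$ and put
$g=\varphi_x$. Then $P_x=C_P(g)$. A minimal normal subgroup $N$ of $P$ is
transitive, so $X\simeq Q(N,g)$ and $P=NP_x$. The subgroup $[N,g]$ is nontrivial
and normal in $P$, hence equal to $N$.

If $N$ is an elementary abelian $p$-group, then $P_x$ acts irreducibly on it. By
Schur's lemma $g$ acts as a scalar $\alpha\ne0,1$ of a field
$\F_q=\F_p(\alpha)$. So $X\simeq Y^k$ with $Y$ as in (A). Conversely, the doubly
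transitive group $\mathrm{AGL}_k(q)$ acts on $Y^k$ by automorphisms, and
$\Inn(Y)=\F_q\rtimes\langle\alpha\rangle$ is primitive because $\alpha$ acts
irreducibly over $\F_p$.

Now let $N$ be a power of a nonabelian simple group $T$. The group $P_x$ is
transitive on the simple factors and commutes with $g$. Hence $X\simeq Y^k$,
where $Y=Q(T^r,h)$ and $h\neq1$ permutes the $r$ factors cyclically. For any $Y$
of this form, Lemma~\ref{lem:dictionary} gives $\Aut(Y^k)=\Aut(Y)\wr\Sym_k$ in
product action. As $\Aut(Y)$ is not regular, this group is primitive if and
only if $\Aut(Y)$ is \cite[Lemma~2.7A]{DM}.

Suppose that $r>1$. In suitable coordinates
$h(t_1,\dots,t_r)=(\theta(t_r),t_1,\dots,t_{r-1})$ with $\theta\in\Aut(T)$. The
fixed subgroup of $h$ is a diagonal copy of $C_T(\theta)$, and that of $h^r$ is
$C_T(\theta)^r$. Since $C_T(\theta)\ne1$ by \cite{R},
Lemma~\ref{lem:dictionary}(b) forces $\theta=1$. Applied to the fixed subgroups
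of $h^d$ for $d\mid r$, it also forces $r$ to be prime. Conversely, each
subgroup of $T^r$ containing the diagonal consists of the tuples that are
constant on the parts of some partition of the coordinates. For prime $r$ only
the two trivial partitions are shift invariant, so $Y$ is primitive.

Finally, for $k>1$ the fibers of a projection $Y^k\to Y$ are nontrivial blocks
for the inner group.
\end{proof}

In the next four statements $T$ is of Lie type.

\begin{pro}\label{pro:unipotent}
The weakly primitive $g$ with $O_p(H)\ne1$ are the elements in case
\textup{(3)}, the transvections of $\PSL_n(2)$, and the involutions of $F_4(2)$
in Theorem~\ref{thm:weak}\textup{(ii)}. The primitive ones among them are those
in case \textup{(3)}.
\end{pro}

\begin{proof}
Let $g$ be weakly primitive with $O_p(H)\ne1$. Lemma~\ref{lem:normalizer} gives
$H=N_T(O_p(H))$. By (F3), $H$ contains a Borel subgroup $B$, and $g$ is an
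element of $Z=Z(O_p(B))$ fixed by $B$. In the Suzuki and Ree groups $|Z|\geq8$
and $B$ is transitive on $Z\setminus\{1\}$, so these groups do not occur.

In the other groups $Z$ is the root subgroup $X_\alpha$, of order $q$, of the
highest root $\alpha$, with the following exceptions. In types $C_m$ and $F_4$
with $p=2$, and $G_2$ with $p=3$, one has $Z=X_\alpha\times X_\beta$, where
$\beta$ is the highest short root \cite[Theorem~3.3.1]{GLS}. A Cartan subgroup
of $B$ induces multiplication by every nonzero square on each of these root
subgroups. Hence $q\le3$.

Let $q=3$. Unless $T$ is symplectic, there is a simple root $\gamma$ with
$\langle\alpha,\gamma^\vee\rangle=1$. The coroots in the $\sigma$-orbit of
$\gamma^\vee$ then give an element of $B$ inverting $X_\alpha$. (For unitary
groups use that the norm $\F_9\to\F_3$ is onto.) In $G_2(3)$ the same holds for
$X_\beta$, by symmetry. So $g$ is a transvection of $\PSp_{2m}(3)$. Its
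centralizer is a maximal parabolic subgroup, so it is primitive.

Let $q=2$. The centralizer of $X_\alpha$ is the parabolic subgroup obtained by
deleting the simple roots not orthogonal to $\alpha$, and similarly for
$X_\beta$. It is maximal unless $T=\PSL_n(2)$. If $|Z|=4$, the centralizer of
the third involution of $Z$ is the intersection of these two maximal parabolic
subgroups. In each nonmaximal case exactly two subgroups lie strictly between
$H$ and $T$, and they contain $g$. So $g$ is not primitive, and it is weakly
primitive exactly when $C$ interchanges them. The symmetry of the diagram does
this for $\PSL_n(2)$ and $F_4(2)$, whereas $\Sp_{2m}(2)$ has no outer
automorphisms for $m\geq3$.
\end{proof}

The following lemma passes from $T$ to $\bT$ with no restriction on $q$.

\begin{lem}\label{lem:key}
Let $g$ be weakly primitive with $O_p(H)=1$. Let $1\ne y\in\langle g\rangle$ be
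algebraic, and put $\bD=C_\bT(y)^\circ$ and $R=N_\bT(\bD)/\bD$.
\begin{enumerate}
\item[(a)] $\bD$ is reductive. If $y\in\bT_\sigma$, then $y$ is semisimple.
\item[(b)] If $\bD$ is not a torus, then $g$ is algebraic. If moreover $T$ is
not a Suzuki or Ree group, then $g$ centralizes the commutator subgroup $\bD'$.
\item[(c)] If $y\in\bT_\sigma$, then $R_\sigma$ acts trivially on
$\langle g\rangle\cap Z(\bD)$. In particular it fixes $y$.
\item[(d)] If $y\in\bT_\sigma$, then no connected reductive subgroup stable
under $\sigma$ and $C$ lies strictly between $\bD$ and $\bT$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\bD$ is stable under $\sigma$ and $C$, and $C_T(y)=H$ by
Lemma~\ref{lem:normalizer}.

(a) If $y\in\bT_\sigma$, its unipotent part lies in $O_p(H)=1$, and so $\bD$ is
reductive. Otherwise $\sigma$ is a Frobenius map, and a nontrivial unipotent
radical of $\bD$ would have nontrivial fixed points. These would lie in $O_p(H)$.

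(b) Every unipotent element of $\bD_\sigma$ lies in $H$, so it is fixed by $g$.
If $g$ had level $q_0$ with $1<q_0<q$, then (F2) would give $q^\nu\le q_0^\nu$
with $\nu>0$. So $g$ is algebraic. Suppose now that $\sigma$ is a Frobenius map.
Each $\sigma$-stable Borel subgroup of $\bD'$ contains a $\sigma$-fixed regular
unipotent element and is the only Borel subgroup containing it
\cite[\S5.1]{Carter}. It is therefore $g$-stable. Taking two opposite ones, we
see that $g$ preserves a $\sigma$-stable Borel subgroup and a $\sigma$-stable
maximal torus in it. Divide the unipotent radical of this Borel subgroup by the
nonsimple root subgroups. The quotient is a vector space on which $g$ acts
linearly. It is spanned by its $\sigma$-fixed vectors, and these lift to
$\bD_\sigma$ by Lang's theorem. So $g$ acts trivially on it. Thus $g$ fixes a
pinning of $\bD'$, and hence centralizes $\bD'$.

(c), (d) Let $\bK$ be connected reductive and stable under $\sigma$ and $C$,
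with $\bD\le\bK<\bT$. It has maximal rank, so it has fewer roots than $\bT$. By
(F2), $\bK_\sigma$ does not contain $T$, while it contains $y$. Hence
$N_T(\bK_\sigma)=H$ by Lemma~\ref{lem:normalizer}. Since $|C_\bT(y):\bD|$ is
prime to $p$, we get $|\bK_\sigma|_p\le|H|_p=|\bD_\sigma|_p$, and so $\bK=\bD$.
This proves (d). By Lang's theorem and (F2), each coset in $R_\sigma$ contains an
element of $T$. This element lies in $N_T(\bD_\sigma)=H$, which proves (c).
\end{proof}

\begin{pro}\label{pro:semisimple}
Let $g$ be weakly primitive with $O_p(H)=1$. Then every
$1\ne y\in\langle g\rangle\cap\bT_\sigma$ is an involution with $p$ odd, a
rotation or an extension element.
\end{pro}

\begin{proof}
The letters (a)--(d) refer to Lemma~\ref{lem:key}. By (a), $y$ is semisimple.
Suppose that the Weyl group $W$ contains $-1$. An element inverting a
$\sigma$-stable maximal torus of $C_\bT(y)^\circ$ defines an element of
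$R_\sigma$, so $y=y^{-1}$ by (c). Three types remain.

\emph{Type $A_{n-1}$, $n\geq3$.} Lift $y$ to $\GL_n^\e(q)$. Let $\Lambda$ be the
set of its eigenvalues and let $V_\lambda$ be the eigenspaces over
$\overline{\F}_p$. Then $\bD=C_\bT(y)^\circ$ is the image of
$\prod\GL(V_\lambda)$, and $R$ is the group of permutations of $\Lambda$ that
preserve multiplicities. Moreover $R_\sigma=C_R(F)$, where
$F(\lambda)=\lambda^{\e q}$. By (c), each element of $C_R(F)$ is multiplication
by a scalar. In particular $C_R(F)$ is semiregular on $\Lambda$.

Suppose that $F\ne1$. Each cycle of $F$ belongs to $C_R(F)$, so $F$ is a single
cycle, of length $r=|\Lambda|$. It is multiplication by a scalar $c$ of order
$r$, and $F(c\lambda)=cF(\lambda)$ gives $c^{\e q}=c$. Hence $r\mid q-\e$, and
$y$ has order $r$. If $1<d<r$ divided $r$, then $C_\bT(y^d)^\circ$ would
contradict (d). So $r$ is prime. The scalar $\lambda^r$ is not the $r$-th power
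of a central element of $\GL_n^\e(q)$, as $F(\lambda)\ne\lambda$. Thus $y$ is an
involution or an extension element.

Suppose that $F=1$, so that $R$ is semiregular. If two multiplicities agree,
then $|\Lambda|=2$ and $y$ is an involution. Otherwise let $V_\lambda$ be the
largest eigenspace. The image of
$\GL(V_\lambda)\times\GL(\bigoplus_{\mu\ne\lambda}V_\mu)$ is stable under
$\sigma$ and $C$. By (d), $|\Lambda|=2$, and $y$ is a rotation.

In the other two types let $x\in\langle y\rangle$ have prime order $r$, and form
$\bD$ and $R$ from $x$. It will turn out that $\bD$ is not a torus, so that $y$
centralizes $\bD'$ by (b). In particular, if $x$ is a rotation, then
$y\in N_\bT(\bD)=\bD$, so $y\in Z(\bD)$ is a rotation too.

\emph{Type $D_m$, $m\geq5$ odd.} Let $V$ be the natural module over
$\overline{\F}_p$, and write $\SO(V)=\Or(V)^\circ$. If $r$ is odd, lift $x$ to
$\hat x\in\SO(V)_\sigma$ of order $r$, with set of eigenvalues $\Lambda$. Suppose
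that $1\in\Lambda$. Take an element of $\Or(V)$ inverting a $\sigma$-stable
maximal torus of $\bD$, and multiply it by a reflection in a vector fixed by
$\hat x$. This gives an element of $R_\sigma$ inverting $x$, contrary to (c).

So $1\notin\Lambda$. Then $R$ has index at most $2$ in the group $R_1$ of
permutations of $\Lambda$ that preserve multiplicities and commute with
inversion. Put $F(\lambda)=\lambda^q$. By (c), $C_R(F)=1$, and hence
$|C_{R_1}(F)|\le2$. But $C_{R_1}(F)$ contains $F$, and it contains the inversion
of any single orbit of the group generated by $F$ and inversion. Therefore
$\Lambda=\{\lambda,\lambda^{-1}\}$, and $x$ is a rotation.

If $r=2$ and $x$ is not a rotation, then $\bD$ is the image of
$\SO_a\times\SO_b$ with $a<b$ even. If $a>2$, the centralizer of $\bD'$ is
$\langle x\rangle$, so $y=x$. If $a=2$, it is the image of $\SO_2$. This torus
is inverted by $R=R_\sigma$, a group of order $2$. So $y^2=1$ by (c).

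\emph{Type $E_6$.} On the character group of a $\sigma$-stable maximal torus of
$\bD$, the map $\sigma$ acts as $\e qw$ with $w\in W$. The element $w$ preserves
the roots of $\bD$, so it defines an element of $R$, and $R_\sigma=C_R(w)$. By
(c), $R_\sigma$ embeds in $C_\bT(x)/\bD$. This group has order dividing $3$, and
it is trivial for $r\ne3$.

If $r\geq5$, then $\bD$ is a Levi subgroup, and $C_R(w)=1$ forces $R=1$. The
self-normalizing proper Levi subgroups have type $D_5T_1$ or $A_4A_1T_1$
\cite{Howlett}. If $r=2$, the type of $\bD$ is $D_5T_1$ or $A_1A_5$. If $r=3$,
it is $D_5T_1$, $A_4A_1T_1$, $A_5T_1$, $D_4T_2$ or $A_2^3$
\cite[Tables 4.3.1 and 4.7.1]{GLS}.

For $D_5T_1$, $x$ is a rotation. For $A_1A_5$ we have
$y\in Z(\bD)=\langle x\rangle$. For $A_4A_1T_1$ and $A_5T_1$, multiply the factor
$A_1$, respectively $A_5$, by its connected centralizer. The result has type
$A_1A_5$ and contradicts (d).

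For $D_4T_2$ and $A_2^3$ we have $R\simeq\Sym_3$, so $w$ has order $3$ in $R$.
Thus $\bD_\sigma$ has type ${}^3D_4(q)\times(q^2+\e q+1)$ or $A_2^\e(q^3)$. Since
both $\sigma$ and $w$ fix $x$, we get $3\mid q-\e$, and $x$ is an extension
element. The group $R$ acts faithfully by outer automorphisms on $\bD'$, so
$y\in Z(\bD)$. Either $Z(\bD)$ has order $3$, or it is a two-dimensional torus on
which $w$ has characteristic polynomial $t^2+t+1$. In both cases $w$ has exactly
three fixed points in $Z(\bD)$. So $y=x^{\pm1}$ by (c).
\end{proof}

\begin{pro}\label{pro:outer}
Let $g\notin\bT_\sigma$ be weakly primitive. Then $g$ has prime order.
\end{pro}

\begin{proof}
By Proposition~\ref{pro:unipotent}, $O_p(H)=1$.

Suppose first that $g$ is not algebraic. We claim that $\langle g\rangle$
contains no algebraic element $x$ of prime order $r$. Otherwise
$\bS=C_\bT(x)^\circ$ is a torus by Lemma~\ref{lem:key}(b). By (F4) and
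Proposition~\ref{pro:semisimple}, either $r=2$ and $T=\PSL_2(q)$ with $q$ odd,
or $x$ is an extension element of $T=\PSL_r^\e(q)$. Here $q$ is not prime, $g$
has level at most $q/p$, and $g$ fixes $\bS\cap T$ pointwise. If $r=2$, then
(F2) gives $(q-1)/2\le q/3+1$. So $q=9$ and $T\simeq\Alt_6$, which we do not
regard as of Lie type. If $r$ is odd, the determinant shows that $x\notin T$. So
$g$ fixes $\bS_\sigma=\langle x\rangle(\bS\cap T)$ pointwise. As $q\geq4$,
\[
|\bS_\sigma|=\frac{q^r-\e}{q-\e}>(q-1)^{r-1}\geq(q/2+1)^{r-1},
\]
contrary to (F2). This proves the claim.

Let $n$ be the order of $g$. By the claim, the powers of $g$ have distinct
levels. Changing the generator of $\langle g\rangle$, we may assume that $g$ has
level $q^{1/n}$. Then $g^n=\sigma$ on $\bT$ by (F1). For each proper divisor $d$
of $n$, (F2) gives $|C_T(g^d)|_p=q^{\nu d/n}$. Since $C_T(g^d)=H$, we get $d=1$.
So $n$ is prime.

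Now suppose that $g$ is algebraic. It induces a symmetry of order
$s\in\{2,3\}$ of the Dynkin diagram. Assume that $y=g^s\ne1$. Then $y$ is as in
Proposition~\ref{pro:semisimple}, and $g$ centralizes $\bD'$, where
$\bD=C_\bT(y)^\circ$. We reach a contradiction in each case.

If $s=3$, then $y$ is an involution in type $D_4$, so $\bD'$ has type $A_3$ or
$A_1^4$. But $\bD'$ is centralized by the graph automorphism $g^2$ of order $3$,
contrary to (F4).

Let $s=2$ and let $\bT$ have type $D_m$ with $m\geq3$, where $D_3=A_3$. Then $g$
is induced by some $\hat g\in\Or(V)\setminus\SO(V)$. Such an element has an
eigenvalue $\pm1$, so $\hat g^2$ has a nonzero fixed vector. Hence $y$ is not a
rotation. So $p$ is odd, $y$ is an involution, and $V=V_1\perp V_{-1}$ is the
sum of two eigenspaces of $\hat g^2$, both of even dimension. Since $g$
centralizes $\bD'$, the map $\hat g$ acts as $\pm1$ on each of these spaces that
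has dimension greater than $2$. Thus $\dim V_{-1}=2$, and $\hat g$ has
determinant $1$ on $V_1$. It is therefore a reflection on $V_{-1}$. But its
square there is $-1$.

In the remaining cases $g\in\iota N_\bT(\bD)$, where $\iota$ is an automorphism
of $\bT$ inverting a maximal torus of $\bD$. Let $\bT$ have type $E_6$. If $\bD$
has type $A_1A_5$ or $A_2^3$, then $g$ centralizes a maximal torus, so it is
inner. If $\bD$ has type $D_5T_1$, then $g\in\iota\bD$ induces an outer
automorphism of $\bD'$. If $\bD$ has type $D_4T_2$, then $\iota$ is inner on
$\bD'$ and $R$ acts faithfully by outer automorphisms. So $g\in\iota\bD$, and
$g$ inverts its own power $y$, which has order $3$. All three conclusions are
absurd.

Finally let $\bT$ have type $A_{n-1}$ with $n=3$ or $n\geq5$. An element of
$\iota N_\bT(\bD)$ cannot centralize a factor $\SL_a$ of $\bD'$ with $a\geq3$. So
the eigenvalues of $y$ have multiplicity at most $2$. Hence $y$ is an extension
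element of order $r$ with $n\in\{r,2r\}$, or a rotation with $n=3$.

In the first case $g^r$ is a graph involution. By (F4) and
Lemma~\ref{lem:key}(b), $g$ centralizes a subgroup of type $\SO_n$ or
$\Sp_{2\lfloor n/2\rfloor}$, which then lies in $\bD$. This is impossible, since
$\bD$ is a torus for $n=r$, and has only simple factors of type $A_1$ for
$n=2r\geq6$.

In the second case $\bD\simeq\GL_2$, and $g\in\iota\bD$ centralizes $\SL_2$ and
inverts the center. So $y^2=1$ and $q$ is odd. Moreover $g$ acts on $\bD$ by
$a\mapsto a/\det a$, so its fixed subgroup in $\bD_\sigma$ has even index
$q-\e$. But this subgroup contains $\bD_\sigma\cap T$, which has index $1$ or
$3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:reduction} and Lemma~\ref{lem:dictionary}, it remains to
find the primitive automorphisms $g$ of a nonabelian simple group $T$. For
alternating groups this is \cite[Theorem~1.1]{CS}. For sporadic $T$ we read the
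lists of maximal subgroups of $T$ and $\Aut(T)$ \cite{Atlas,W1,DLP}. The
core-free ones with nontrivial center have a center of order $2$, generated by
an element $g$ of Table~\ref{tab:sporadic}. For each such $g$, the group
$H\langle g\rangle$ is maximal in $T\langle g\rangle$. So for sporadic groups the
table lists both the primitive and the weakly primitive elements.

Let $T$ be of Lie type. The elements in (3)--(9) are primitive by
Proposition~\ref{pro:unipotent} and Theorem~\ref{thm:known}. Here we use that
$T\langle g\rangle=\bT_\sigma$ for the five special subgroups in
Theorem~\ref{thm:known}(b), as one sees from the determinant of $g$. For
$\SL_2(4)<\PSL_3(4)$ we use Theorem~\ref{thm:known}(d).

Conversely, let $g$ be weakly primitive. If $O_p(H)\ne1$, then
Proposition~\ref{pro:unipotent} applies. Otherwise, by
Propositions~\ref{pro:semisimple} and~\ref{pro:outer}, $g$ is a field or
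graph-field automorphism of prime order, an algebraic involution with $p$ odd, a
graph automorphism as in (F4), a rotation or an extension element. We go through
the elements of these kinds that are not in (3)--(9) and show that none is
primitive. For later use we also note when they fail to be weakly primitive.

\emph{Field automorphisms.} In $\PSL_2(2^r)$ we have $H=\Sym_3$, and
$N_T(O_3(H))$ has order $2(2^r+1)$. In $\Sz(2^r)$ with $r\geq5$ we have
$H=5{:}4$, and $N_T(O_5(H))$ has order $4(2^r\pm2^{(r+1)/2}+1)>20$. By
Lemma~\ref{lem:normalizer}, $g$ is not weakly primitive.

\emph{Graph involutions of $\PSL_n^\e(q)$ with $n$ odd and $q$ even.} The group
$H=\Sp_{n-1}(q)$ preserves a unique decomposition of the natural module into
subspaces of dimensions $1$ and $n-1$. The stabilizer in $T$ of this
decomposition is $C$-invariant and has order $|\GL^\e_{n-1}(q)|/\gcd(n,q-\e)$.
It is larger than $H$ unless $T=\PSL_3(4)$. So in the other cases $g$ is not
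weakly primitive.

\emph{Rotations with $\e=+$.} The group $H=\bL\cap T$ lies properly in two
$g$-invariant parabolic subgroups, so $g$ is not primitive.

\emph{The involutions in \textup{(5c)}.} A hyperbolic plane $U$ over $\F_3$ has
exactly two nonsingular points, and they are not isometric. So $H$ and $\rho_U$
fix each of them. The stabilizer in $T$ of either point is larger than $H$, and
hence $\rho_U$ is not primitive. If $n$ is odd, all of $\Aut(T)$ is induced by
isometries, so $\rho_U$ is not weakly primitive.

A nondegenerate $3$-space over $\F_3$ has three pairwise orthogonal nonsingular
points of one isometry type and six points of the other type. An anisotropic
plane has two orthogonal points of each type. In a $6$-space of minus type the
discriminant is a square, so a nondegenerate $3$-space is isometric to its
orthogonal complement. Therefore, in the last two cases of (5c), the pair
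$\{U,U^\perp\}$ determines an orthogonal frame of $n$ isometric points. Its
stabilizer $2^4{:}\Alt_n$ in $T$ is $C$-invariant and larger than $H$. So
$\rho_U$ is not weakly primitive.

\emph{Four small cases.} An involution centralizer in $\PSL_2(7)$ lies properly
in $\Sym_4$, so the inner involutions are not primitive. For the graph
involutions of $\PSU_3(3)$ and $\PSU_3(5)$ and the excluded automorphism of
$\Omega_8^+(2)$, we have $TC=T\langle g\rangle$, and $C$ has order $48$, $240$ and
$648$ respectively. These subgroups are not maximal \cite{Atlas}, so $g$ is not
weakly primitive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
By Lemma~\ref{lem:dictionary}, in cases (B) and (C) each $\varphi_x$ has the
same order as $g$. This order is prime outside case (8). In case (8), $g$ is any
nontrivial element of a cyclic group of order $q+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

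The restrictions on $g$ in Section~\ref{sec:main} were all obtained from weak
primitivity, so only a few cases are left to decide.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Proposition~\ref{pro:reduction}, we must show that (i)--(iv) are, up to
conjugacy, the weakly primitive automorphisms of simple groups that are not
primitive. We have seen that sporadic groups give none.

Let $T=\Alt_n$ with $n\ne6$, let $g$ be weakly primitive, and let
$x\in\langle g\rangle$ have prime order $r$. We argue as in \cite[\S5]{CS}. If
$r\geq5$, then $x$ is conjugate to $x^2$ in $\Sym_n$, and hence to $x^4\ne x$ in
$T$. If $r=3$, then $x$ commutes with an odd permutation, so it is conjugate to
$x^{-1}$ in $T$. Both contradict Lemma~\ref{lem:normalizer}, so $r=2$. If $x$
has a fixed point and is not a transposition, the stabilizer of its support is a
proper $C$-invariant subgroup larger than $H$. So $x$ is a transposition or has
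no fixed points. In both cases $C_{\Sym_n}(H)=\langle x\rangle$, and so $g=x$.

The only such element missing from (1) is the fixed-point-free involution of
$\Alt_8$. It is weakly primitive because $\Sym_2\wr\Sym_4$ is maximal in
$\Sym_8$, and it is a transvection of $\PSL_4(2)\simeq\Alt_8$. For $n=6$ the
lists in \cite{Atlas} give exactly one further class, that of the inner
involutions.

Let $T$ be of Lie type. Proposition~\ref{pro:unipotent} gives the transvections
of $\PSL_n(2)$ for $n\geq5$ and the class of $F_4(2)$ in (ii). The proof of
Theorem~\ref{thm:main} leaves three further cases undecided.

The inner involutions of $\PSL_2(7)$ are the transvections of $\PSL_3(2)$. They
are weakly primitive, since the dihedral group of order $16$ is maximal in
$\PGL_2(7)$.

Let $g=\rho_U$ be as in (iv). Then $C$ is the stabilizer of $U$ in the
projective group of similarities, and it interchanges the two nonsingular points
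of $U$. This stabilizer is a maximal subgroup of the projective group of
similarities: it is the novelty of type $\Or_2^+(3)\perp\Or_{n-2}^\pm(3)$ in
\cite[\S3.5]{KL} and \cite[Chapter~8]{BHR}. For $n=6$ it appears there with type
$\GL_2(3)\wr\Sym_2$ in $\PSL_4(3)$ and type $\GL_2(9)$ in $\PSU_4(3)$. So $g$ is
weakly primitive.

Finally let $g\in Z(\bL)$ be a rotation with $\e=+$. Since $N_T(\bL)=H$, we have
$C=N_{TC}(\bL)$. By Lemma~\ref{lem:dictionary}(b) and
Theorem~\ref{thm:known}(d), $g$ is weakly primitive if and only if $C$
interchanges the two parabolic subgroups with Levi factor $\bL$. We may take
$\bL$ to be a standard Levi subgroup. Its stabilizer in $\Aut(T)$ is then
generated by $\bL_\sigma$, the standard field automorphism $\phi$, and the
Chevalley involution $\iota$. The group $\bL_\sigma$ and the map $\phi$ preserve
both parabolic subgroups, and $\iota$ interchanges them. On $Z(\bL)$ they act
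trivially, by $z\mapsto z^p$ and by $z\mapsto z^{-1}$, respectively. So $g$ is
weakly primitive if and only if $g^{-p^i}=g$ for some $i\geq0$. This is (iii).
\end{proof}

\end{document}
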